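# Short proofs of the realization and genericity theorems for directional recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R(T)\subset P(\mathbb R^d)$ be the set of recurrent directions of an infinite measure preserving action $T$ of $\mathbb Z^d$, $d\ge2$. We give short elementary proofs of two theorems of A. I. Danilenko: (a) if $D\subset\Delta\subset P(\mathbb R^d)$ with $D$ countable and $\Delta$ a $G_\delta$, then $D\subset\mathcal R(T)\subset\Delta$ for some free rank-one $T$; (b) a generic $T$ is recurrent along every line. In both cases we obtain rigidity in place of recurrence. For lattices in simply connected nilpotent Lie groups, we give a short proof that the recurrent directions and the rigid directions form $G_\delta$-sets, and we extend (b) to all such lattices.

## 0. Introduction

Directional dynamics asks how a $\mathbb Z^d$-action behaves along a line in $\mathbb R^d$ that may contain no nonzero lattice point. The subject began with Milnor's directional entropy [Mi]; see [RoSa] for recent work and references. Johnson and Şahin [JoSa] introduced the set $\mathcal R(T)$ of recurrent directions of an infinite measure preserving action $T$. They proved that it is a $G_\delta$, built rank-one examples, and asked whether every $G_\delta$ occurs. Danilenko [Da] gave a partial answer, introduced the set $\mathcal Ri(T)\subset\mathcal R(T)$ of rigid directions, and extended both notions to nilpotent lattices. We prove the following statements directly from the definitions.

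— For an action $T$ of a lattice in a simply connected nilpotent Lie group, $\mathcal R(T)$ and $\mathcal Ri(T)$ are $G_\delta$ (Theorem 2.1; cf. [Da, Theorem 2.6]).

— For $d\ge 2$, a $G_\delta$-set $\Delta\subset P(\mathbb R^d)$ and a countable $D\subset\Delta$, some free rank-one infinite measure preserving $\mathbb Z^d$-action satisfies $D\subset\mathcal Ri(T)\subset\mathcal R(T)\subset\Delta$ (Theorem 3.1; cf. [Da, Theorem 4.2 and Remark 4.4(ii)]).

— A generic infinite measure preserving $\mathbb Z^d$-action is rigid, and hence recurrent, along every line (Theorem 4.2; cf. [Da, Theorem 5.6]).

The proofs of the $G_\delta$ property in [JoSa] and [Da, Theorem 2.6] use an exhaustion argument to match a fixed proportion of a set back into the set. We instead replace wandering sets by functions with values in $[0,1]$, as one does with fractional independent sets in graph theory. The property then follows from weak\* compactness.

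In [Da] the realization theorem rests on the $(C,F)$-formalism, a domination relation between sequences of finite sets, and three successive bounds for $\mathcal R(T)$ by sets of limit directions. The case $\Delta=\emptyset$ needs a second construction. We also cut and stack with one new vector at each stage, but we measure distances to lines instead of angles. Non-recurrence then reduces to one triangle inequality, the same for all $\Delta$. The idea of keeping return times out of a tube around a line comes from the examples of [JoSa] and from condition (4-4) of [Da]. Our observation is that this can be done for all lines outside an open set at once. This also fills a gap in the arXiv version of [Da] (see Section 5).

The proof of genericity in [Da] uses induced $\mathbb R^d$-actions, Poisson suspensions, entropy, the Hopf decomposition, a rank-one action rigid along all lines, and the Rokhlin lemma. We use none of these. Rigidity along all lines is a $G_\delta$ condition, periodic actions satisfy it, and periodic actions are dense. Deducing generic rigidity from periodic approximation is classical [Ha], [KaSt]. On probability spaces, the density of periodic actions is Kechris's property MD, which is known for residually finite amenable groups [Ke]. We include a direct proof that covers infinite measure. With two classical facts added, the argument also gives a result not contained in [Da]:

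— A generic action of any lattice in a simply connected nilpotent Lie group is rigid along every line (Theorem 4.3).

Section 1 contains the definitions. The $G_\delta$ property, realization and genericity are proved in Sections 2, 3 and 4 respectively. Section 5 consists of concluding remarks.

## 1. Recurrence and rigidity along lines

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$ with Lie algebra $\mathfrak g$. Let $P(\mathfrak g)$ be the compact space of lines in $\mathfrak g$. Fix a right-invariant metric $\operatorname{dist}$ on $G$ that induces its topology. For $\gamma\in\Gamma$ and $\epsilon>0$, put
$$\Theta(\gamma,\epsilon):=\{\theta\in P(\mathfrak g)\mid \operatorname{dist}(\gamma,\exp\theta)<\epsilon\}.$$
This set is open, being the image in $P(\mathfrak g)$ of the open set $\{v\ne0\mid\operatorname{dist}(\gamma,\exp v)<\epsilon\}$. In the main case $\Gamma=\mathbb Z^d$ and $G=\mathfrak g=\mathbb R^d$, the map $\exp$ is the identity and we use the Euclidean metric.

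Let $(X,\mu)$ be a standard $\sigma$-finite measure space. The group $\operatorname{Aut}(X,\mu)$ of invertible measure preserving transformations carries the weak topology, in which $R_n\to R$ means that $\mu(R_nA\triangle RA)\to0$ whenever $\mu(A)<\infty$. This topology is Polish. The $\mu$-preserving $\Gamma$-actions form a closed, hence Polish, subspace $\mathcal A$ of $\operatorname{Aut}(X,\mu)^\Gamma$.

**Definition 1.1** ([JoSa], [Da]). Let $T\in\mathcal A$ and $\theta\in P(\mathfrak g)$.

(i) $T$ is *recurrent along* $\theta$ if, whenever $\mu(B)>0$ and $\epsilon>0$, some $\gamma\in\Gamma\setminus\{1\}$ satisfies $\theta\in\Theta(\gamma,\epsilon)$ and $\mu(B\cap T_\gamma B)>0$.

(ii) $T$ is *rigid along* $\theta$ if there are $\gamma_n\to\infty$ in $\Gamma$ with $\operatorname{dist}(\gamma_n,\exp\theta)\to0$ and $T_{\gamma_n}\to\mathrm{Id}$.

The sets of such lines are denoted by $\mathcal R(T)$ and $\mathcal Ri(T)$ respectively. Clearly $\mathcal Ri(T)\subset\mathcal R(T)$.

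We will use the qualitative form of Dirichlet's approximation theorem.

**Lemma 1.2.** *Let $v\in\mathbb R^d$, $q\in\mathbb N$ and $\epsilon>0$. There are arbitrarily large $m\in\mathbb N$ such that $|\gamma-mv|<\epsilon$ for some $\gamma\in q\mathbb Z^d$.*

*Proof.* Cover the torus $\mathbb R^d/q\mathbb Z^d$ by finitely many sets of diameter less than $\epsilon$. One of them contains $kv$ for infinitely many $k\in\mathbb N$. Take for $m$ the differences of these $k$. ∎

## 2. Recurrent and rigid directions form $G_\delta$-sets

**Theorem 2.1.**

(i) *For each $T\in\mathcal A$, the sets $\mathcal R(T)$ and $\mathcal Ri(T)$ are $G_\delta$ in $P(\mathfrak g)$.*

(ii) *The set $\{T\in\mathcal A\mid\mathcal Ri(T)=P(\mathfrak g)\}$ is a $G_\delta$ in $\mathcal A$.*

*Proof.* (A) *Recurrence.* The set $K:=\{f\in L^\infty(\mu)\mid0\le f\le1\}$ is weak\* compact. Fix a countable family $\mathfrak D$ that is dense among the sets of finite positive measure. For $A\in\mathfrak D$ and $k\in\mathbb N$, consider the pairs $(\theta,f)\in P(\mathfrak g)\times K$ such that $\int_Af\,d\mu\ge\frac23\mu(A)$ and
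$$\text{for each }\gamma\ne1,\quad \theta\notin\Theta(\gamma,1/k)\ \text{ or }\ f+f\circ T_\gamma\le1\text{ a.e.}\tag{2-1}$$
These conditions are closed. Hence the pairs form a compact set, and its projection $Z_{A,k}\subset P(\mathfrak g)$ is closed. It suffices to show that $\bigcup_{A,k}Z_{A,k}$ is the complement of $\mathcal R(T)$.

If $\theta\notin\mathcal R(T)$, then Definition 1.1(i) fails for some $B$ of finite positive measure and some $\epsilon=1/k$. Then $f=1_B$ satisfies (2-1), and so $\theta\in Z_{A,k}$ for any $A\in\mathfrak D$ close enough to $B$. Conversely, let $\theta\in Z_{A,k}$, with corresponding function $f$. Then $B:=\{f>1/2\}$ has positive measure. By (2-1), $\mu(B\cap T_\gamma B)=0$ whenever $\gamma\ne1$ and $\theta\in\Theta(\gamma,1/k)$. Thus $\theta\notin\mathcal R(T)$.

(B) *Rigidity.* Let $W_1\supset W_2\supset\cdots$ be a base of open neighborhoods of $\mathrm{Id}$, and let finite sets $\Gamma_k$ increase to $\Gamma$. The sets
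$$O_k:=\bigcup_{\gamma\in\Gamma\setminus\Gamma_k}\{T\in\mathcal A\mid T_\gamma\in W_k\}\times\Theta(\gamma,1/k)$$
are open in $\mathcal A\times P(\mathfrak g)$. By definition, $\theta\in\mathcal Ri(T)$ if and only if $(T,\theta)\in\bigcap_kO_k$. So $\mathcal Ri(T)$ is a $G_\delta$. Since $P(\mathfrak g)$ is compact, each set $\{T\mid\{T\}\times P(\mathfrak g)\subset O_k\}$ is open. The intersection of these sets is the set in (ii). ∎

## 3. Rank-one $\mathbb Z^d$-actions with prescribed directions

A *tower* for a $\mathbb Z^d$-action $T$ is a family of disjoint sets $T_fB$, called *levels*, where $0<\mu(B)<\infty$ and $f$ runs over a cube in $\mathbb Z^d$. The action has *rank one* if there is a sequence of towers with two properties: each level of a tower is a union of levels of the next tower, and finite unions of levels are dense among the sets of finite measure.

**Theorem 3.1.** *Let $d\ge2$, let $\Delta\subset P(\mathbb R^d)$ be a $G_\delta$, and let $D\subset\Delta$ be countable. There is a free rank-one infinite measure preserving $\mathbb Z^d$-action $T$ with*
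$$D\subset\mathcal Ri(T)\subset\mathcal R(T)\subset\Delta.$$
*In particular, every countable $G_\delta$ equals $\mathcal R(T)=\mathcal Ri(T)$ for such an action.*

*Proof.* Write $\Delta=\bigcap_nU_n$, where $U_1\supset U_2\supset\cdots$ are nonempty open sets. (For $\Delta=\emptyset$, take shrinking punctured balls.) Choose lines $\delta_n\in U_n$ so that each element of $D$ is chosen infinitely often.

(A) *The action.* Let $X=[0,\infty)$ with Lebesgue measure. The $n$-th tower will consist of half-open intervals $I_n(f)$ of length $1/(n+1)!$. They are indexed by a cube $F_n\subset\mathbb Z^d$ centered at $0$, and they partition an interval $[0,b_n)$. Start with $F_0=\{0\}$ and $I_0(0)=[0,1)$.

Given the $(n-1)$-th tower, put $r_n:=1+\operatorname{diam}F_{n-1}$ and choose $c_n\in\mathbb Z^d$ such that
$$\operatorname{dist}(c_n,\delta_n)<1/n,\qquad|c_n|>r_n,\qquad\operatorname{dist}(c_n,\theta)>r_n\ \text{ for all }\theta\notin U_n.\tag{3-1}$$
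To find $c_n$, take a unit vector $v\in\delta_n$. As $U_n$ is a neighborhood of $\delta_n$, there is $\alpha\in(0,1]$ with $\operatorname{dist}(v,\theta)\ge\alpha$ for all $\theta\notin U_n$. Lemma 1.2 gives $m>(r_n+1)/\alpha$ and $c_n\in\mathbb Z^d$ with $|c_n-mv|<1/n$. This $c_n$ satisfies (3-1).

The cubes $F_{n-1}+jc_n$, $0\le j\le n$, are disjoint because $|c_n|>r_n$. Take $F_n$ so large that it contains all lattice points within distance $n$ of these cubes and $\#F_n\ge2(n+1)\#F_{n-1}$. Cut each $I_{n-1}(f)$ into $n+1$ equal intervals and call them, from left to right,
$$I_n(f),\ I_n(f+c_n),\ \dots,\ I_n(f+nc_n).\tag{3-2}$$
To the remaining points of $F_n$ assign consecutive intervals of the same length, starting at $b_{n-1}$. Then $b_n\ge2b_{n-1}$, so the towers exhaust $X$.

Whenever $f,f+\gamma\in F_n$, let $T_\gamma$ translate $I_n(f)$ onto $I_n(f+\gamma)$. By (3-2), the rule at stage $n$ extends the rule at stage $n-1$. By the choice of $F_n$, it defines $T_\gamma$ on all of $[0,b_{n-1})$ once $n\ge|\gamma|$. Looking at any given point in a late enough tower, we see that $T_\gamma T_{\gamma'}=T_{\gamma+\gamma'}$ and that $T_\gamma$ has no fixed points for $\gamma\ne0$. Each $T_\gamma$ is a piecewise translation, so $T$ is a free measure preserving action. It has rank one because the lengths of the levels tend to $0$.

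(B) $D\subset\mathcal Ri(T)$. The map $T_{c_n}$ sends each interval in (3-2), except the last, onto the next one. So if $A$ is a finite union of levels, then $\mu(A\cap T_{c_n}A)\ge\frac n{n+1}\mu(A)$ for all large $n$. Hence $T_{c_n}\to\mathrm{Id}$. By (3-1), $c_n\to\infty$, and for each $\delta\in D$ we have $\operatorname{dist}(c_n,\delta)\to0$ along the infinitely many $n$ with $\delta_n=\delta$.

(C) $\mathcal R(T)\subset\Delta$. Let $\theta\notin\Delta$, say $\theta\notin U_l$, and put $B:=I_l(0)$. For $n\ge l$, the set $B$ is the union of the levels $I_n(e)$, $e\in E_n$, where
$$E_l=\{0\},\qquad E_n=E_{n-1}+\{0,c_n,\dots,nc_n\}\subset F_n.$$
The function $p:=\operatorname{dist}(\cdot,\theta)$ is a seminorm on $\mathbb R^d$ with $p\le|\cdot|$. We claim that $p(e-e')>1$ for all distinct $e,e'\in E_n$.

For $n=l$ there is nothing to prove. For $n>l$, write $e=f+jc_n$ and $e'=f'+j'c_n$ with $f,f'\in E_{n-1}$. If $j=j'$, the claim holds by induction. If $j\ne j'$, then (3-1) applies because $\theta\notin U_n$, and it gives
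$$p(e-e')\ge|j-j'|\,p(c_n)-|f-f'|>r_n-\operatorname{diam}F_{n-1}=1.$$

Now suppose that $x$ and $T_\gamma x$ both lie in $B$, with $\gamma\ne0$. For large $n$ they lie in levels $I_n(e)$ and $I_n(e+\gamma)$, and then $e,e+\gamma\in E_n$. So $\operatorname{dist}(\gamma,\theta)>1$. Thus Definition 1.1(i) fails for $B$ and $\epsilon=1$. ∎

## 4. A generic action is rigid along every line

In this section $\mu$ is non-atomic and infinite. Call an action *periodic* if it is trivial on a subgroup of finite index.

**Lemma 4.1.** *For $\Gamma=\mathbb Z^d$, the periodic actions are dense in $\mathcal A$.*

*Proof.* Fix $T\in\mathcal A$, finitely many sets $A$ of finite measure, and finitely many $\gamma\in\mathbb Z^d$. Let $Q:=\{0,\dots,q-1\}^d$, with the uniform probability $\lambda$. For $j\in\mathbb Z^d$, let $[j]\in Q$ be the residue of $j$ modulo $q\mathbb Z^d$. The formula
$$S_g(x,j):=\big(T_{[g+j]-j}\,x,\ [g+j]\big),\qquad g\in\mathbb Z^d,$$
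defines a measure preserving action on $(X\times Q,\mu\times\lambda)$ that is trivial on $q\mathbb Z^d$. If $\gamma+j\in Q$, then $S_\gamma(x,j)=(T_\gamma x,\gamma+j)$. Therefore
$$(\mu\times\lambda)\big(S_\gamma(A\times Q)\,\triangle\,(T_\gamma A\times Q)\big)\le2\mu(A)\,\lambda\{j\in Q\mid\gamma+j\notin Q\}.\tag{4-1}$$
The right-hand side tends to $0$ as $q\to\infty$.

The chosen sets $A$ and $T_\gamma A$ generate a finite partition of $X$. For each piece $E$ of positive measure, $E\times Q$ and $E$ are non-atomic standard $\sigma$-finite spaces of the same total mass, so they are isomorphic. Together these isomorphisms form a measure preserving isomorphism $\Phi:X\times Q\to X$ that takes each $A\times Q$ to $A$ and each $T_\gamma A\times Q$ to $T_\gamma A$. The action $S':=\Phi S\Phi^{-1}\in\mathcal A$ is periodic, and $\mu(S'_\gamma A\triangle T_\gamma A)$ equals the left-hand side of (4-1). ∎

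**Theorem 4.2.** *The $\mathbb Z^d$-actions $T$ with $\mathcal Ri(T)=P(\mathbb R^d)$ form a dense $G_\delta$ in $\mathcal A$. In particular, the set of $T$ with $\mathcal R(T)=P(\mathbb R^d)$ is residual.*

*Proof.* The set is a $G_\delta$ by Theorem 2.1(ii). A periodic action is trivial on some $q\mathbb Z^d$. By Lemma 1.2, this subgroup contains arbitrarily long vectors arbitrarily close to any given line. So every periodic action is rigid along every line, and density follows from Lemma 4.1. ∎

To pass to a general lattice $\Gamma\subset G$, recall that $\Gamma$ is cocompact, finitely generated and nilpotent. In particular, it is amenable and residually finite. We quote two facts, which are not used elsewhere in this paper.

(I) A countable amenable residually finite group has a Følner sequence whose terms are transversals of normal subgroups of finite index ([We]; see also [CoPe, Lemma 5]).

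(II) For a lattice $\Lambda\subset G$, each translation of $G/\Lambda$ is distal [AuGrHa]. Consequently every point is recurrent under it [Fu, Chapter 8].

**Theorem 4.3.** *For every lattice $\Gamma\subset G$, the actions $T$ with $\mathcal Ri(T)=P(\mathfrak g)$ form a dense $G_\delta$ in $\mathcal A$.*

*Proof.* In the proof of Lemma 4.1, let $Q$ run over the Følner sequence from (I). We may take it to be left Følner, by inverting its terms if necessary. Let $[g]\in Q$ represent the coset of $g$ modulo the corresponding normal subgroup, and put
$$S_g(x,j):=(T_{[gj]j^{-1}}x,\ [gj]).$$
This action is trivial on that subgroup, and (4-1) holds with $\gamma j$ in place of $\gamma+j$. So the periodic actions are again dense.

Let $T$ be trivial on a subgroup $\Lambda$ of finite index, and let $0\ne v\in\theta\in P(\mathfrak g)$. By (II), there are integers $m_n\to\infty$ such that $\exp(m_nv)=u_n\gamma_n$ with $\gamma_n\in\Lambda$ and $u_n\to1$. Then $\gamma_n\to\infty$ and $T_{\gamma_n}=\mathrm{Id}$. Right invariance gives $\operatorname{dist}(\gamma_n,\exp(m_nv))=\operatorname{dist}(1,u_n)\to0$. Hence $\theta\in\mathcal Ri(T)$. Theorem 2.1(ii) completes the proof. ∎

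## 5. Concluding remarks

(1) For $\Delta\ne\emptyset$, the proof of Theorem 4.2 in the arXiv version of [Da] places $\mathcal R(T)$ inside a *closed* subset of $\Delta$. It can therefore apply only when $\overline D\subset\Delta$; otherwise the open sets $L_j^+$ used there do not exist. This excludes, for example, the case where $D$ consists of all rational lines and $\Delta$ omits one irrational line. The proof of Theorem 3.1 has no such restriction.

(2) If $D$ is dense in $\Delta$, then Theorem 2.1 shows that the action of Theorem 3.1 is rigid along a residual set of lines of $\Delta$. We do not settle the question from [JoSa] of whether every $G_\delta$ is exactly a set of recurrent directions.

(3) The other results of [Da], including the applications to Poisson actions and the examples for the Heisenberg group, are not treated here.
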